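\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ot}{\otimes}
\newcommand{\ul}{\underline}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\op}{\mathrm{op}}

\title[Braid moves and the longest Soergel bimodule]{Braid moves and the longest Soergel bimodule\\ beyond type $A$}
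\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A path in the reduced expression graph of the longest element $w_0$ of a finite Coxeter group determines a morphism of Bott--Samelson bimodules. Elias proved that, for the symmetric group, an oriented path from source to sink in the higher Bruhat order gives the projection onto the indecomposable Soergel bimodule $B_{w_0}$. He conjectured that type $B$ has an orientation with the same property. We prove this in every rank, for the orientation of Shelley-Abrahamson and Vijaykumar. We also show that in every finite Coxeter group, crystallographic or not, the projection onto $B_{w_0}$ is the morphism of an explicit, longer path.

The proof in type $B$ combines a degree estimate for elements with small support and a study of overlapping braid moves in symmetric wiring diagrams.
\end{abstract}

\maketitle
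\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $(W,S)$ be a finite Coxeter system, with longest element $w_0$ of length $N$. Each reduced expression $\bx$ of $w_0$ has a Bott--Samelson bimodule $B_\bx$, which contains the indecomposable bimodule $B_{w_0}$ exactly once as a summand. Projecting to this summand and including it elsewhere gives maps $\pi_{\bx,\by}\colon B_\bx\to B_\by$. A description of these maps in terms of the generators of Soergel calculus is what one needs in order to add $B_{w_0}$ to that calculus as a thick strand \cite[\S 2.4]{E}.

Among the generators are the braid morphisms, one for each braid relation. Composing them along a path of braid moves gives a \emph{path morphism}. The main theorem of Elias \cite[Theorem 3.18]{E} says that in type $A$ the maps $\pi_{\bx,\by}$ are path morphisms, and says which paths to take. This paper extends that theorem in two ways.
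\begin{itemize}
\item In type $B_n$, for all $n$, \emph{every} oriented path from the source $\bs$ to the sink $\bt$ of the type $B$ higher Bruhat order has morphism $\pi_{\bs,\bt}$. Elias's theorem therefore holds in type $B$ with no change in its statement (Theorem \ref{thm:B}).
\item In \emph{every} finite Coxeter group the maps $\pi_{\bx,\by}$ are path morphisms. Call a path a \emph{tour} if, for each $s\in S$, it visits an expression beginning with $s$. Then any concatenation of $2N$ tours has morphism $\pi_{\bx,\by}$ (Theorem \ref{thm:all}).
\end{itemize}

There are other ways to reach $B_{w_0}$. One can work in singular Soergel calculus \cite{EKLP}, or build idempotents recursively as linear combinations of diagrams \cite{ERT}. The theorems here express the idempotent as a single diagram, with coefficient $1$, containing only braid vertices.

\subsection{The conjecture in type $B$}

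Elias works with the orientation of the reduced expression graph given by the higher Bruhat order of Manin and Schechtman \cite{MS}. He calls an orientation \emph{idempotent-magical} if travelling from source to sink and back gives the idempotent for $B_{w_0}$, and \emph{BS-consistent} if oriented paths with the same endpoints have the same morphism. In \cite[\S 1.3]{E} he conjectures that type $B$ has an orientation with both properties, which is also monoidal and compatible with parabolic subgroups.

Shelley-Abrahamson and Vijaykumar \cite{SV} constructed an orientation in type $B$ and proved that it has a unique source and a unique sink. On the side of bimodules, the only earlier result we know of is Koley's extension of the thick calculus to $B_3$, which we quote from Hothem's account \cite[\S 1.2]{H}.

We prove that the orientation of \cite{SV} is idempotent-magical in all ranks. It is monoidal by construction. We prove BS-consistency for paths which start at the source or end at the sink, and these are all the paths that occur in the statement of Elias's theorem. We do not prove BS-consistency between two arbitrary vertices. Parabolic compatibility holds for parabolic subgroups of type $B$, and in its literal form it is impossible for those of type $A$; see Remark \ref{rem:parabolic}.

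\subsection{Other types and forking paths}

Elias reports that the orientations needed for his method do not exist in types $H_3$ and $D_4$ \cite[\S 1.3]{E}. Theorem \ref{thm:all} uses no orientation, and the price is a longer path. Its proof is short, but it depends on Soergel's conjecture, proved by Elias and Williamson \cite{EWH}.

A path is \emph{complete} if it visits every reduced expression. Libedinsky showed that complete paths give idempotents in extra-large Coxeter groups \cite{L1}. His forking path conjecture \cite[\S 6.3]{L2} asked whether, in the symmetric group, the morphism of a complete path depends only on its endpoints. Jim\'enez \cite{J} found a counterexample and proposed a refined conjecture for $w_0$. We do not settle that conjecture. Since a complete path is a tour, Theorem \ref{thm:all} shows that for $w_0$, in any finite type, a concatenation of $2N$ complete paths does depend only on its endpoints.

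\medskip
\noindent{\bf Structure of the paper.}
Section \ref{sec:background} recalls what we need about Soergel bimodules and about type $A$. Section \ref{sec:B} treats type $B$; the theorem and an outline of its proof are in \S\ref{ss:statement}. Section \ref{sec:all} treats all finite Coxeter groups and is independent of Section \ref{sec:B}. An appendix collects the notation.

\section{Background}\label{sec:background}

\subsection{Soergel bimodules}

Let $R$ be the polynomial ring of a real reflection representation of $W$, with linear forms in degree $2$. For $s\in S$ let $\alpha_s$ be the simple root and $\partial_s f=(f-sf)/\alpha_s$. For $J\subset S$ let $W_J$ be the parabolic subgroup, $w_J$ its longest element, and $R^J$ its ring of invariants. We keep the same ring $R$ when passing to $W_J$, which only adjoins invariant variables. A \emph{morphism} is a bimodule map of degree zero.

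Put $B_s=R\ot_{R^s}R(1)$. For a word $\by=y_1\cdots y_d$ put
\[ B_\by=B_{y_1}\ot_R\cdots\ot_R B_{y_d}=R\ot_{R^{y_1}}R\ot\cdots\ot_{R^{y_d}}R\,(d). \]
Number the $d+1$ copies of $R$ as \emph{slots} $0,\dots,d$, and write $f^{(k)}$ for the tensor with $f$ in slot $k$ and $1$ elsewhere. Apart from the shift, $B_\by$ is a commutative graded ring. Its unit $1$ spans the lowest degree. The \emph{order} of a homogeneous element is its ordinary polynomial degree, so that $1$ has order $0$ and a linear form in any slot has order $1$. A morphism is \emph{unital} if it sends $1$ to $1$.

We use the following known facts.
\begin{enumerate}
\item[(S1)] Soergel bimodules form a Krull--Schmidt category, with indecomposables $B_w(a)$ for $w\in W$ and $a\in\mathbb Z$. The lowest degree of $B_w$ is $-\ell(w)$, and $B_{w_0}=R\ot_{R^W}R(N)$. If $\bx$ is a reduced expression of $w_0$, then $B_\bx$ is the sum of $B_{w_0}$ and shifts of various $B_w$ with $w\ne w_0$ \cite{So}.
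\item[(S2)] The class of $B_w$ in the Hecke algebra is the Kazhdan--Lusztig element $b_w$. The space $\Hom(B_v(a),B_w(b))$ is zero if $b<a$, and also if $b=a$ and $v\neq w$ \cite{So,EWH}.
\item[(S3)] Each braid relation gives a unital \emph{braid morphism} between the Bott--Samelson bimodules of its two sides. For commuting reflections these are isomorphisms. They identify the bimodules of words in one commutation class canonically, compatibly with the other braid morphisms. There is a duality which fixes every $B_\by$ and every $B_w$, negates shifts, and exchanges each braid morphism with the one in the opposite direction \cite{EW}.
\end{enumerate}

\subsection{Evaluations}\label{ss:ev}

For $e\in\{0,1\}^d$ put $w_k=y_1^{e_1}\cdots y_k^{e_k}$ and $\by^e=w_d$. Define a left $R$-linear ring homomorphism
\[ \ev_e\colon B_\by\to R,\qquad f_0\ot\cdots\ot f_d\mapsto f_0\,w_1(f_1)\cdots w_d(f_d). \]
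An element $b$ is \emph{supported on} $A\subset W$ if $\ev_e(b)=0$ whenever $\by^e\notin A$.

Let $z_k=\frac12(\alpha_{y_k}^{(k-1)}+\alpha_{y_k}^{(k)})$, and let $z_E=\prod_{k\in E}z_k$ for $E\subset\{1,\dots,d\}$. The elements $1,z_1$ form a basis of $B_s$ on either side, and
\begin{equation}\label{eq:force} 1\ot f=s(f)\cdot 1+\partial_s(f)\,z_1. \end{equation}
Hence the $z_E$ form a basis of $B_\by$ as a left $R$-module. Moreover,
\begin{equation}\label{eq:triangular} \ev_e(z_E)\neq0\quad\Longleftrightarrow\quad e_k=0\text{ for all }k\in E. \end{equation}
This matrix is triangular. So the evaluations identify $Q\ot_RB_\by$ with a product of $2^d$ copies of the fraction field $Q$ of $R$.

\subsection{Path morphisms and projectors}

Let $\Gamma$ be the graph whose vertices are the commutation classes of reduced expressions of $w_0$, and whose edges are the braid moves of length at least three. We write $\sim$ for commutation equivalence. By (S3), a path in $\Gamma$ from $\bx$ to $\by$ has a unital morphism $B_\bx\to B_\by$. Let $L_\bx\subset B_\bx$ be the subbimodule generated by $1$.

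\begin{lemma}\label{lem:pi}
The subbimodule $L_\bx$ is a direct summand isomorphic to $B_{w_0}$. There is a unique unital morphism $\pi_{\bx,\by}\colon B_\bx\to B_\by$ with image in $L_\by$. Every unital morphism $f\colon B_\bx\to B_\by$ satisfies $\pi_{\by,\bz}f=\pi_{\bx,\bz}$ and $f\pi_{\bz,\bx}=\pi_{\bz,\by}$.
\end{lemma}

\begin{proof}
The bimodule $B_{w_0}$ is generated by $1\ot1$, and a morphism to $B_\bx$ must send this element to a multiple of $1$. By (S1), $\Hom(B_{w_0},B_\bx)$ is therefore spanned by a split inclusion with image $L_\bx$. By duality $\Hom(B_\bx,B_{w_0})$ is also one-dimensional, spanned by a splitting. This gives existence and uniqueness, and the two identities follow from uniqueness.
\end{proof}

In particular $\pi_{\by,\bz}\pi_{\bx,\by}=\pi_{\bx,\bz}$. In the language of \cite{E}, $\pi$ is a consistent family of projectors with image $B_{w_0}$.

\begin{defn}
A path from $\bx$ to $\by$ is \emph{projecting} if its morphism is $\pi_{\bx,\by}$, or equivalently if its morphism has image in $L_\by$.
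\end{defn}

By Lemma \ref{lem:pi}, a path with a projecting subpath is projecting. Write $\overline P$ for the path $P$ run backwards, and $P^\op$ for the path obtained by reversing each word. On morphisms, the first operation is the duality, and the second exchanges the left and right actions. Both therefore preserve projecting paths and equalities between path morphisms.

\begin{lemma}\label{lem:overlap}
Let $K\subset S$, and let $\bx=\bk\bq$ be a reduced expression of $w_0$ in which $\bk$ expresses $w_K$. Then $\pi_{\bx,\by}(1\ot B_\bq)\subset R^K\cdot1\cdot R$.
\end{lemma}

\begin{proof}
We ignore shifts. The bimodule $L_\bk\ot_RB_\bq\cong R\ot_{R^K}B_\bq$ is a summand of $B_\bx$ containing $1$. So the restriction of $\pi_{\bx,\by}$ is its only unital morphism to $L_\by\cong R\ot_{R^W}R$. The group $W_K$ acts on the leftmost tensor factor of both bimodules, and conjugating a unital morphism by this action gives another one. Hence the restriction is $W_K$-equivariant. The elements of $1\ot B_\bq$ are invariant, and the invariants of the target are $R^K\ot_{R^W}R$.
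\end{proof}

\subsection{What we need from type $A$}

Let $s_i$ exchange the variables $x_i$ and $x_{i+1}$. In words we write $i$ for $s_i$. The braid morphisms satisfy
\begin{equation}\label{eq:slide}
x_{i+1}^{(1)}\mapsto x_{i+2}^{(3)}\ \text{ on }B_{s_i}B_{s_{i+1}}B_{s_i},\qquad
x_{i}^{(1)}\mapsto x_{i-1}^{(3)}\ \text{ on }B_{s_i}B_{s_{i-1}}B_{s_i};
\end{equation}
see \cite{EK} or \cite[\S 2.3]{J}. The Manin--Schechtman orientation is $i\,(i+1)\,i\to(i+1)\,i\,(i+1)$. For $S_n$ its source is $1\,21\,321\cdots$, and its sink is
\[ \ba_n=(s_{n-1}\cdots s_1)(s_{n-1}\cdots s_2)\cdots(s_{n-1}). \]

\begin{thm}[{Elias \cite[Theorem 3.18]{E}}]\label{thm:A}
In the symmetric group, every oriented path from source to sink is projecting.
\end{thm}

For $S_4$ the graph $\Gamma$ is an octagon, and Theorem \ref{thm:A} applies to its two halves between $121321$ and $323123$. We also need a second way of cutting it in half. The result is mentioned in \cite[\S 1.3]{E}, and we include a proof.

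\begin{lemma}\label{lem:bip}
Both paths of length four from $132132$ to $213213$ are projecting.
\end{lemma}

\begin{proof}
The diagram automorphism exchanges the two paths, so consider
\[ 1\ul{323}12\to123\ul{212}\to123121\sim\ul{121}321\to21\ul{232}1\to213231. \]
The image of the first move is spanned by tensors with $1$ in slots $2$ and $3$. Since $R=R^{s_1}\oplus R^{s_1}x_1$ and $x_1^{(1)}=x_1^{(4)}$, we may clear slot $1$ as well. Now push invariant polynomials to the right, using $R=R^{s_1}\oplus R^{s_1}x_2$ in slot $4$ and $R=R^{s_2}\oplus R^{s_2}x_3$ in slot $5$. As $x_3^{(5)}=x_3^{(4)}$, the image is generated as a bimodule by
\[ 1,\qquad x_2^{(4)},\qquad (x_2+x_3)^{(3)},\qquad (x_2x_3)^{(3)}. \]

The second move sends $x_2^{(4)}$ to $x_1^{(6)}$ and preserves the other three. The last two are polynomials in $x_1^{(3)}=x_1^{(1)}$ whose coefficients are symmetric in $x_1,x_2,x_3$, and these coefficients slide to slot $6$. So the image now lies in the subbimodule generated by slot $1$, that is, by $1$ and $x_2^{(1)}$. By \eqref{eq:slide}, the last two moves send $x_2^{(1)}$ to $x_3^{(3)}$ and then to $x_4^{(5)}=x_4^{(6)}$.
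\end{proof}

\section{The idempotent in type $B$}\label{sec:B}

In this section $W$ is the group of signed permutations of $\{\pm1,\dots,\pm n\}$. It acts on $R=\mathbb R[x_1,\dots,x_n]$ by $w(x_i)=x_{w(i)}$, where $x_{-i}=-x_i$. The simple roots are $\alpha_0=x_1$ and $\alpha_i=x_{i+1}-x_i$ for $1\le i<n$.

\subsection{Wiring diagrams and the orientation}

Draw a reduced expression of $w_0$ from left to right with $2n$ wires, where wire $j$ starts at height $j\in\{\pm1,\dots,\pm n\}$. The letter $0$ crosses the wires at heights $\pm1$. A letter $h\geq1$ crosses those at heights $h,h+1$, and also those at heights $-h,-h-1$. The diagram is symmetric about the horizontal axis. Any two wires $i,j$ cross exactly once, at a crossing we call $[i,j]$. A wire moves up when it meets a larger wire, and down when it meets a smaller one.

For two occurrences of letters, write $\ell<\ell'$, and say that $\ell'$ is \emph{later}, if $\ell$ precedes $\ell'$ in every word of the commutation class. This is a partial order, and the crossings along any wire increase in it.

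A bounded face of the diagram has a left and a right corner. These are consecutive occurrences of some letter $a$, and the other crossings on its boundary are the intervening letters which do not commute with $a$. From left to right, the labels of the wires increase along the upper boundary of a face and decrease along its lower boundary.

For wires $i<j<k$, the crossing $[i,k]$ comes between $[i,j]$ and $[j,k]$.

\begin{defn}
A triple of wires $i<j<k$ is \emph{fresh} if either $j>0$ and $[j,k]$ comes first, or $j<0$ and $[i,j]$ comes first. It \emph{opens} at the letter of that first crossing.
\end{defn}

A triple is fresh exactly when its mirror image $(-k,-j,-i)$ is. A braid move of length three reverses the order of crossings in one triple and in its mirror image. A braid move of length four does so for the four triples in a set $\{\pm j,\pm k\}$, and all four are fresh on the side $1010$. No other triples are affected. We \emph{orient} each edge of $\Gamma$ away from the vertex at which its triples are fresh.

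The number of fresh triples drops along each edge, so there are no oriented cycles. The set of fresh triples determines the order of crossings on every wire, and so determines the vertex. Put
\[ \bs=\bs_n=(s_{n-1}\cdots s_1s_0)^n,\qquad \bt=\bt_n=(s_0s_1\cdots s_{n-1})^n. \]
In $\bs$, a wire $j>0$ begins by meeting $n,n-1,\dots,j+1$, so every triple is fresh. Reversing a word reverses the order in which each wire meets the others. Hence no triple is fresh in $\bt$, and $P\mapsto\overline{P^\op}$ takes oriented paths to oriented paths.

Up to the direction in which words are read, this is the orientation of \cite{SV}. We will see in \S\ref{ss:edges} that $\bs$ is the only source and $\bt$ the only sink, as was first proved there.

If a reduced expression for the longest element of $\langle s_0,\dots,s_{m-1}\rangle$ occurs as a factor of a longer reduced word, the $2m$ wires involved enter it in increasing order. So the orientation of a move within this factor is the one it has in rank $m$.

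\subsection{Statement and outline}\label{ss:statement}

As in \cite{E}, write $\bx\searrow\by$ for an oriented path and $\by\nearrow\bx$ for an oriented path run backwards.

\begin{thm}\label{thm:B}
Let $W$ have type $B_n$.
\begin{enumerate}
\item For each vertex $\bx$, all oriented paths $\bx\searrow\bt$ have the same morphism, and so do all oriented paths $\bs\searrow\bx$.
\item Every oriented path $\bs\searrow\bt$ is projecting.
\item Let $\varphi_{\bx,\by}$ and $\chi_{\bx,\by}$ be the morphisms of the paths $\bx\searrow\bt\nearrow\bs\searrow\by$ and $\bx\nearrow\bs\searrow\bt\nearrow\by$. Then $\varphi_{\bx,\by}=\chi_{\bx,\by}=\pi_{\bx,\by}$. In particular, $\varphi$ is a consistent family of projectors with image $B_{w_0}$.
\end{enumerate}
\end{thm}

We first construct one oriented path $V_n$ from $\bs$ to $\bt$ which is projecting. It contains a copy of $V_{n-1}$. By induction and Theorem \ref{thm:A}, the image at the end of that copy lies in a subbimodule $M$ generated by the first $n+1$ slots (\S\ref{ss:path}). A degree estimate shows that $M$ has only one unital morphism to $B_\bt$ (\S\ref{ss:vanishing}), so the rest of the path never has to be computed. In \S\ref{ss:compare} we use $V_3$ and the relations in $S_4$ to prove (1). Parts (2) and (3) then follow.

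\subsection{Finding outgoing edges}\label{ss:edges}

Fix a vertex of $\Gamma$. We identify an edge at this vertex with the set of three or four letters to which the move is applied.

\begin{lemma}\label{lem:face}
Let $F$ be a bounded face with left corner $[j,k]$, where $0<j<k$. Suppose that the lower boundary of $F$ has at least two crossings besides the corners. Then a fresh triple opens at one of these crossings.
\end{lemma}

\begin{proof}
Let $k>k_1>k_2$ be the first three wires on the lower boundary. If $k_1>0$, then $(k_2,k_1,k)$ is fresh and opens at $[k_1,k]$. If $k_1<0$, then $k_1<j$. At the crossing $[k_2,k_1]$, wire $k_1$ is below $F$ and wire $j$ is above it, so these two have not yet met. Thus $(k_2,k_1,j)$ is fresh and opens at $[k_2,k_1]$.
\end{proof}

The next proof passes to the latest possible opening. A similar descent appears in the case analysis of \cite{SV}.

\begin{lemma}\label{lem:edge}
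If a fresh triple opens at $\ell$, then some outgoing edge consists of letters $\geq\ell$.
\end{lemma}

\begin{proof}
Among the fresh triples opening at letters $\geq \ell$, choose $(i,j,k)$ with maximal opening. Passing to the mirror image if necessary, assume $j>0$. By maximality, the next wire that $j$ meets after $k$ is smaller than $j$, and we may take it to be $i$. Then $[j,k]$ and $[i,j]$ are the corners of a face whose upper boundary is a single segment of $j$. By Lemma \ref{lem:face} and maximality, the only other crossing on this face is $[i,k]$.

The three crossings are therefore letters $aba$ which can be made consecutive. We have $a\neq0$ because $j,k>0$. If $b\ne0$, this is an outgoing edge. If $b=0$, then wire $j$ is at height $1$ just after $[i,j]$, and has not yet met $-j$. By maximality it next moves down. So the next letter in $\{0,1\}$ is $0$, and we have an outgoing edge $1010$.
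\end{proof}

Consequently $\bt$ is the only sink, and every vertex has an oriented path to $\bt$. By reversal, $\bs$ is the only source.

We will use Lemma \ref{lem:edge} together with the following observation.
\begin{itemize}
\item[$(*)$] Let $X$ be an edge of length three, and let $\ell\notin X$ be later than the middle letter of $X$. Then no letter $\geq\ell$ belongs to $X$.
\end{itemize}
Indeed, in a word where the letters of $X$ are consecutive, $\ell$ follows all three.

\subsection{A preferred path}\label{ss:path}

Let $n\geq2$, and put
\[ D=s_{n-1}\cdots s_1s_0,\qquad U=s_1\cdots s_{n-1},\qquad \Delta_n=(s_0)(s_1s_0)\cdots(s_{n-1}\cdots s_0). \]
A superscript $+$ raises each index of a word by one. We have $\bs_n\sim\ba_n\Delta_n$, $\ba_n=s_{n-1}\cdots s_1\ba_{n-1}^+$ and $\Delta_n\sim s_0U\Delta_{n-1}$. Hence $\bs_n\sim D\,\ba_{n-1}^+U\Delta_{n-1}$.

For $1\le h\le n-2$, a single move $(h+1)\,h\,(h+1)\to h\,(h+1)\,h$ takes $s_{h+1}U$ to $Us_h$. Applying such moves to the letters of $\ba_{n-1}^+$, from last to first, gives a path $T$ from $\ba^+_{n-1}U$ to $U\ba_{n-1}$.

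\begin{defn}
Let $V_1$ be the trivial path. Let $V_n$ be the path
\begin{equation}\label{eq:V}
\bs_n\sim D\,\ba^+_{n-1}U\Delta_{n-1}\xrightarrow{\ T\ }DU\bs_{n-1}\xrightarrow{\ V_{n-1}\ }DU\bt_{n-1}\longrightarrow\bt_n,
\end{equation}
where the third part is any oriented path.
\end{defn}

In the first part, each move involves the wire $-n$ and two positive wires above the axis. Its middle wire is positive and meets the larger wire first, so the move is oriented. The second part is oriented by induction. Thus $V_n$ is an oriented path.

\begin{example}\label{ex:V3}
We fix the following choice of $V_3$. The letters about to be moved are underlined.
\begin{align*}
\bs_3&\sim210\ul{212}010\to21012\ul{1010}\to210120101\sim2\ul{1010}2101\to2010\ul{121}01\\
&\to201021201\sim0\ul{212}01201\to012101201\sim012\ul{1010}21\\
&\to012010\ul{121}\to012010212\sim\bt_3.
\end{align*}
The first move involves the last two occurrences of $2$ in $\bs_3$. The first move of the oriented path $\overline{V_3^\op}$ involves the first two.
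\end{example}

Identify $B_D$ with the subring $B_D\ot1$ of $B_{DU\bt_{n-1}}$, and let $M=B_D\cdot R$ be the subbimodule that it generates.

\begin{lemma}\label{lem:M}
If $V_{n-1}$ is projecting, then the morphism of the first two parts of \eqref{eq:V} has image in $M$.
\end{lemma}

\begin{proof}
Write $\ba=\ba_{n-1}$ and $\pi'=\pi_{\bs_{n-1},\bt_{n-1}}$. By Lemma \ref{lem:pi} we have $\pi'=\pi'\circ(\pi_{\ba,\ba}\ot\mathrm{id})$. So we may insert $\pi_{\ba,\ba}$ between the two parts.

The word $\ba^+U\sim\ba_n$ is the Manin--Schechtman sink of $S_n$. Following $T$ by a reverse-oriented path from $\ba$ to the source of $S_{n-1}$ gives a reverse-oriented path from the sink to the source of $S_n$. Apply Theorem \ref{thm:A} to both $S_n$ and $S_{n-1}$. It shows that the morphism of $T$, followed by $\mathrm{id}\ot\pi_{\ba,\ba}$, has image $L_{U\ba}$. The image in question is therefore spanned by the elements
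\[ b\ot1\ot\pi'(1\ot b')\ \in\ B_D\ot_RB_U\ot_RB_{\bt_{n-1}},\qquad b\in B_D,\quad b'\in B_{\Delta_{n-1}}. \]

By Lemma \ref{lem:overlap}, $\pi'(1\ot b')\in R^{S_{n-1}}\cdot1\cdot R$. Now $R^{S_{n-1}}=R^{S_n}[x_n]$. Elements of $R^{S_n}$ slide to the left across $U$, and $x_n$ slides to the right across $\bt_{n-1}$. So all these elements lie in $M$.
\end{proof}

\subsection{A vanishing result}\label{ss:vanishing}

We compare the degrees of generators on one side with the degrees of elements of small support on the other. This is the idea behind Soergel's formula for morphism spaces \cite{So}, but here it can be carried out directly.

For $-n\le q\le n$, let $A_q$ be the set of $w\in W$ such that $w(n)$ is one of the $n+q$ largest elements of $\{\pm1,\dots,\pm n\}$. Thus $A_{-n}=\emptyset$ and $A_n=W$, and $A_q=\{w: w(n)\geq-q\}$ when $q\geq0$.

\begin{lemma}\label{lem:support}
Let $0\le k\le n$. A homogeneous element of $B_{\bt_n}$ of order less than $k$ which is supported on $A_{n-k}$ is zero.
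\end{lemma}

\begin{proof}
For a word $\by$, let $d_\by(q)$ be the least order of a nonzero homogeneous element of $B_\by$ supported on $A_q$, or $\infty$ if there is none. In particular $d_\by(-n)=\infty$.

Write an element of $B_s\ot_RB_\by$ as $b=1\ot m_0+z_1\ot m_1$. Then
\[ \ev_{1e}(b)=s(\ev_e(m_0)),\qquad \ev_{0e}(b)=\ev_e(m_0)+\alpha_s\ev_e(m_1). \]
Suppose $b$ is supported on $A$. Then $m_0$ is supported on $sA$, and so $m_1$ is supported on $A\cup sA$. If $m_1=0$, then $m_0$ is supported on $A\cap sA$. When $i\neq|q|$ we have $s_iA_q=A_q$. When $i=|q|$, the intersection of $A_q$ and $s_iA_q$ is $A_{q-1}$, and their union is $A_{q+1}$. Therefore
\[ d_{s_i\by}(q)\geq\begin{cases}d_\by(q)&\text{if }i\ne|q|,\\ \min\{d_\by(q-1),\,1+d_\by(q+1)\}&\text{if }i=|q|.\end{cases} \]

It follows that $d_{\bt_n}(n-k)$ is at least the minimal cost of a walk of the following kind. Start at $q=n-k$ and read $\bt_n$ from left to right. Whenever the current letter is $|q|$, either decrease $q$ by one at no cost, or increase it by one at cost $1$. The value $-n$ is forbidden.

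A walk which reaches $n$ costs at least $k$. Consider a walk which does not, and suppose that it pays $r$ during one factor $s_0s_1\cdots s_{n-1}$. We claim that $\max(q,0)$ changes by exactly $r-1$ during this factor. If the walk enters with $q>0$, or enters with $q=0$ and steps up, it makes $r$ steps up and then one step down, and ends at a value $\geq0$. Otherwise it steps down some number of times, possibly zero, and must then step up once to avoid $-n$. After that it does not move again in this factor. In that case $r=1$, and $q\le0$ throughout. This proves the claim.

Summing over the $n$ factors gives $0\le(n-k)+\text{cost}-n$. So the cost is again at least $k$.
\end{proof}

\begin{prop}\label{prop:rigid}
A morphism $g\colon M\to B_{\bt_n}$ with $g(1)=0$ is zero.
\end{prop}

\begin{proof}
The words $DU\bt_{n-1}$ and $\bt_n$ have the same length, so $g$ preserves order. Let $u_i=x_i^{(n)}$ be the variables in the last slot of $B_D$, and let $y=1\cdot x_n$. Symmetric polynomials slide across $U$, and $x_n$ slides across $\bt_{n-1}$. So in the ring $M$ we have
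\begin{equation}\label{eq:relation} (y-u_1)\cdots(y-u_n)=0. \end{equation}

We prove, by induction on $k=0,\dots,n$, that the image of $g$ is supported on $A_{n-k}$. There is nothing to prove for $k=0$. Assume the statement for some $k<n$, and put $m=n-k$. By Lemma \ref{lem:support}, $g$ kills all elements of order less than $k$. Since also $g(1)=0$, we have
\begin{equation}\label{eq:killed} g(z_E)=0\quad\text{for all }E\subset\{1,\dots,k-1\}, \end{equation}
where this set is empty for $k\le1$.

Let $e$ be a subexpression of $\bt_n$ whose product sends $n$ to $-m$. We must show that $\lambda=\ev_e\circ g$ vanishes. It suffices to check this on $B_D$. The map $\lambda$ is left $R$-linear and satisfies $\lambda(by)=-x_m\lambda(b)$. By \eqref{eq:relation}, it vanishes on the ideal of $B_D$ generated by
\[ P=(x_m^{(0)}+u_1)\cdots(x_m^{(0)}+u_n). \]
By \S\ref{ss:ev}, the restriction of $\lambda$ to $B_D$ is then a $Q$-linear combination of those evaluations $\ev_{e'}$ for which $\ev_{e'}(P)=0$.

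This condition says that $D^{e'}$ sends some positive index to $-m$. That happens exactly when $e'$ uses the letters $0,1,\dots,m-1$ and, if $m<n$, omits the letter $m$. So only the first $k-1$ entries of $e'$ are free, and none are free if $k=0$. By \eqref{eq:triangular}, the matrix of these evaluations on the elements $z_E$ in \eqref{eq:killed} is square and invertible. Hence $\lambda=0$, and the induction is complete.

The case $k=n$ and Lemma \ref{lem:support} show that $g$ kills every element of order less than $n$. This covers all basis elements $z_E$ of $B_D$ except $z_1\cdots z_n$. By \eqref{eq:relation}, the product $u_1\cdots u_n$ equals $b\cdot x_n$ for some $b\in M$ of order $n-1$, so $g(u_1\cdots u_n)=0$. By \eqref{eq:force}, the coefficient of $z_1\cdots z_n$ in $u_1\cdots u_n$ is
\[ \partial_{n-1}\cdots\partial_1\partial_0(x_1\cdots x_n)=2. \]
So $g(z_1\cdots z_n)=0$ as well.
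\end{proof}

\begin{cor}\label{cor:V}
The path $V_n$ is projecting.
\end{cor}

\begin{proof}
For $n=1$ we have $B_{s_0}=L_{s_0}$. For $n\geq2$, let $f$ be the morphism of the third part of \eqref{eq:V}. By Proposition \ref{prop:rigid}, $f$ agrees on $M$ with $\pi_{DU\bt_{n-1},\bt_n}$, so $f(M)\subset L_{\bt_n}$. Now use induction and Lemma \ref{lem:M}.
\end{proof}

\begin{remark}
The proof did not use the orientation of the third part of \eqref{eq:V}. That part may be replaced by any path to $\bt_n$.
\end{remark}

\subsection{Comparing oriented paths}\label{ss:compare}

The following proof is an induction in the style of the diamond lemma. Two outgoing edges need not lie on a common cycle of rank three, and the work consists in finding a third edge when they do not.

\begin{prop}\label{prop:consistent}
For each vertex $\bx$, all oriented paths $\bx\searrow\bt$ have the same morphism.
\end{prop}

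\begin{proof}
We use induction on the number of fresh triples. For each outgoing edge $X$ at $\bx$, all oriented paths to $\bt$ beginning with $X$ then have the same morphism $\mu(X)$. Call a pair $X,Y$ \emph{bad} if $\mu(X)\neq\mu(Y)$. We must show that there are no bad pairs. A pair is not bad if $X$ and $Y$ begin two oriented paths with a common endpoint and equal morphisms.

\emph{Disjoint edges.} The outer letters of a move $aba$ can be commuted up to $b$, and the letters of a move $1010$ can be commuted up to its third letter. So if $X$ and $Y$ are disjoint, there is a word in which each is consecutive. The two moves can be applied in either order, they remain oriented, and their morphisms commute. The pair is not bad.

\emph{The ways two edges can overlap.} The first three letters of an outgoing edge bound a triangular face above the axis, whose wires form a fresh triple. Either the middle wire is positive and forms the upper side, and we call the triangle a \emph{peak}, or it is negative and forms the lower side, and we call it a \emph{valley}.

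Two distinct edges $1010$ cannot overlap, as this would give a factor $101010$. So the triangles of two overlapping edges $X\neq Y$ share a crossing. They cannot share a side, since then two wires would cross twice. They are therefore opposite each other at the shared crossing. Either
\begin{enumerate}
\item[(I)] one lies above the crossing and the other below it, or
\item[(II)] one lies to its left and the other to its right.
\end{enumerate}

\emph{Position} (I). The two edges are $(h+1)\,h\,(h+1)$ and $(h-1)\,h\,(h-1)$ for some $h\geq2$, and they share their middle letter. The upper triangle is a peak $(p,r,u)$ and the lower one is a valley $(p,q,u)$, with $p<q<0<r<u$. Let $F$ be the face with left corner $[p,u]$. Its upper boundary starts along $p$ and $r$, and its lower boundary starts along $u$ and $q$.

If a third wire $d$ occurs on the upper boundary, then $(q,r,d)$ is fresh and opens at $[r,d]$. If a third wire $d$ occurs on the lower boundary, then $(d,q,r)$ is fresh and opens at $[d,q]$. In either case Lemma \ref{lem:edge} and $(*)$ give an outgoing edge disjoint from both $X$ and $Y$, so the pair is not bad.

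Otherwise $F$ has right corner $[q,r]$ and no further crossings. After commutations we have a factor
\[ (h-1)(h+1)\,h\,(h-1)(h+1)\,h. \]
All four triples in $\{p,q,r,u\}$ are fresh. Each of the two paths of Lemma \ref{lem:bip} reverses each triple once, so both are oriented. They begin with $X$ and $Y$ and have equal morphisms. Again the pair is not bad.

\emph{Position} (II). Suppose the pair is bad, with $X$ on the left. We claim that some outgoing edge is disjoint from $X$. Assume not. By Lemma \ref{lem:edge} and $(*)$, once we know that $X$ has length three, this means that
\begin{itemize}
\item[$(**)$] no fresh triple opens at a letter outside $X$ which is later than the middle letter of $X$.
\end{itemize}

A peak and a valley in position (II) would have the same middle wire, which cannot be both positive and negative. So the triangles are of the same kind, and their letters are $a,b,a,b,a$. We have $b\neq0$, since $10101$ is not reduced. Thus both edges do have length three.

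If the triangles are valleys, replace them by their mirror images below the axis. They then have wires $(q,r,u)$ and $(p,q,r)$, with $p<q<r<u$ and $q>0$, and their middle wires are on top. The face below $[q,r]$ has corners $[q,u]$ and $[p,r]$. By Lemma \ref{lem:face} and $(**)$, its lower boundary has just one other crossing, $[p,u]$. Let $c$ be its letter. Commute the middle $a$ up to $c$, then the two letters $b$ inwards, then the outer letters $a$ inwards. We obtain a factor $abcaba$.

If $c\ne0$, this factor is the Manin--Schechtman source or sink of a parabolic subgroup $S_4$. All four triples in $\{p,q,r,u\}$ are fresh, so both halves of the octagon starting here are oriented paths in $\Gamma$. They begin with $X$ and $Y$, and have equal morphisms by Theorem \ref{thm:A}. This contradicts badness.

If $c=0$, the factor is $210212$. At its end, $r$ is at height $1$ and $q$ is at height $2$. By $(**)$, neither wire moves up again before crossing the axis. So the next two letters from $\{0,1,2\}$ are $0$ and $1$, and the next letter from $\{0,1\}$ after these is $0$. The factor therefore extends to $210212010\sim\bs_3$. The oriented paths $\overline{V_3^\op}$ and $V_3$ of Example \ref{ex:V3} begin with $X$ and $Y$. Both are projecting in rank three by Corollary \ref{cor:V}, so their morphisms agree. This contradicts badness, and proves the claim.

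\emph{Conclusion.} Every bad pair is in position (II). If there is one, choose $X,Y$, with $X$ on the left, so that the shared letter is maximal. Let $X'$ be an outgoing edge disjoint from $X$. Then $\mu(X')=\mu(X)\neq\mu(Y)$, so $X'$ and $Y$ are also a bad pair in position (II). The face to the left of the first crossing of $Y$ is the triangle of $X$, so $X'$ must lie to the right of $Y$. The letter shared by $Y$ and $X'$ is then later than the one shared by $X$ and $Y$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The first half of (1) is Proposition \ref{prop:consistent}, and the second half follows by applying $P\mapsto\overline{P^\op}$. By (1), every oriented path $\bs\searrow\bt$ has the same morphism as $V_n$, so (2) follows from Corollary \ref{cor:V}. Each path in (3) contains $\bs\searrow\bt$ or $\bt\nearrow\bs$, and is therefore projecting.
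\end{proof}

\begin{remark}\label{rem:parabolic}
Read literally, compatibility with parabolic subgroups of type $A$ would require all moves between $121$ and $212$ to point the same way. For $B_3$, the graph $\Gamma$ is the $14$-cycle formed by $V_3$ and $\overline{V_3^\op}$. Along $V_3$, the four moves of length three alternate between $212\to121$ and $121\to212$. Such an orientation would thus change direction at least three times on the cycle, and could not have a unique source and sink.
\end{remark}

\begin{remark}
The equalities between path morphisms in Theorem \ref{thm:B} also hold in the diagrammatic category over any field of characteristic not $2$. Indeed, over $\mathbb Z[\frac12]$ the morphism spaces of that category are free, with the double leaves basis, and over $\mathbb R$ they agree with those of Bott--Samelson bimodules \cite{EW}. So an equality of path morphisms over $\mathbb R$ holds over $\mathbb Z[\frac12]$ and can be specialized.
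\end{remark}

\section{Arbitrary finite Coxeter groups}\label{sec:all}

We return to an arbitrary finite Coxeter system with $S\neq\emptyset$.

\begin{defn}
A \emph{tour} is a path in $\Gamma$ which, for every $s\in S$, visits a vertex represented by a word beginning with $s$.
\end{defn}

\begin{example}\label{ex:tour}
The Coxeter graph is a forest, so $S=S_+\sqcup S_-$, where each part consists of commuting reflections. Choose reduced expressions $\bx_+$ and $\bx_-$ of $w_0$ which begin with the products of $S_+$ and of $S_-$. Every path from $\bx_+$ to $\bx_-$ is a tour, because its two endpoints already account for all of $S$.
\end{example}

\begin{thm}\label{thm:all}
In any finite Coxeter group, every path which contains a concatenation of $2N$ tours is projecting.
\end{thm}

The proof is a quantitative form of the nilpotence of the radical in a Krull--Schmidt category.

\begin{proof}
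Let $C_\bx=\ker\pi_{\bx,\bx}$, so that $B_\bx=L_\bx\oplus C_\bx$. By Lemma \ref{lem:pi}, a path morphism from $\bx$ to $\by$ sends $L_\bx$ to $L_\by$ and $C_\bx$ to $C_\by$. It suffices to show that a concatenation of $2N$ tours kills $C_\bx$.

Fix a decomposition of each $C_\bx$ into indecomposables $B_w(a)$. By (S1), $w\ne w_0$ for each of them. If $\bx$ has a representative beginning with $s$, then the class of $B_\bx$ lies in the right ideal of the Hecke algebra generated by $b_s$. This ideal is spanned by the $b_w$ with $sw<w$. By (S2), every summand $B_w(a)$ of $B_\bx$ then has $sw<w$. In particular $w\neq1$. Comparing lowest degrees gives $a\le N-\ell(w)$, and duality gives $-a\le N-\ell(w)$. So $|a|\le N-1$.

Consider the component of the morphism of a tour from a summand $B_v(a)$ of the first complement to a summand $B_w(b)$ of the last. It is a sum of composites, each passing through one summand of $C_\bz$ at every vertex $\bz$ of the tour. By (S2), the shifts weakly increase along a nonzero composite, so $b\geq a$. If $b=a$, then (S2) forces every summand along the composite to be $B_v(a)$. Since the path is a tour, this gives $sv<v$ for all $s\in S$. Then $v=w_0$, which is excluded.

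Hence every nonzero component of a tour raises the shift by at least one. The shifts lie between $1-N$ and $N-1$, so a composite of $2N$ such components is zero.
\end{proof}

\begin{cor}
Let $Z$ be the morphism of any path from $\bx_+$ to $\bx_-$ as in Example \ref{ex:tour}, and let $\overline Z$ be the morphism of the same path run backwards. Then $(\overline ZZ)^N$ is the idempotent of $B_{\bx_+}$ with image $B_{w_0}$. Composing it with any path morphisms $B_\bx\to B_{\bx_+}$ and $B_{\bx_+}\to B_\by$ gives $\pi_{\bx,\by}$.
\end{cor}

\begin{proof}
A tour run backwards is a tour. Apply Theorem \ref{thm:all} and Lemma \ref{lem:pi}.
\end{proof}

\begin{remark}
The corollary applies to each parabolic subgroup of $W$. The thickening procedure of \cite[\S 2.4]{E} then extends the presentation of \cite{EW} to generalized Bott--Samelson bimodules in every finite type. As in type $A$, the relation which opens up a thick strand involves a single diagram made of braid vertices. We make no claim that the exponent $N$ is optimal.
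\end{remark}

\appendix
\section{List of notation}

\begin{itemize}
\item $N=\ell(w_0)$, and $\Gamma$ is the graph of commutation classes of reduced expressions of $w_0$.
\item $f^{(k)}$ is $f$ in slot $k$. The $z_E$ are a left basis of $B_\by$, and the $\ev_e$ are its evaluations.
\item $L_\bx$ is the copy of $B_{w_0}$ in $B_\bx$, $C_\bx$ is its complement, and $\pi_{\bx,\by}$ is the projector.
\item $\overline P$ is the path $P$ run backwards, and $P^\op$ is $P$ with every word reversed.
\item In type $B_n$, $\bs$ and $\bt$ are the source and sink, and $[i,j]$ is the crossing of wires $i$ and $j$.
\item $D=s_{n-1}\cdots s_0$, $U=s_1\cdots s_{n-1}$, $M=B_D\cdot R$, and $V_n$ is the path \eqref{eq:V}.
\end{itemize}

\end{document}
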